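\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\le{\leqslant}\def\ge{\geqslant}
\def\eps{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}\newcommand{\bz}{\mathbf z}
\newcommand{\balp}{\boldsymbol\alpha}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cJ}{\mathcal J}
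\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\df}{def}

\begin{document}
\title[Rado's criterion for almost all polynomials]{Rado's criterion for almost all polynomials in almost linearly many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30 (primary); 05D10, 11D72, 11P55, 94A17 (secondary)}
\keywords{Arithmetic Ramsey theory, Diophantine equations, entropy, Hardy--Littlewood method, partition regularity}

\begin{abstract}
Chapman and Chow showed that Rado's criterion governs the partition regularity of $a_1P(x_1)+\cdots+a_sP(x_s)=0$ when $P$ is an intersective polynomial of degree $d$ and $s\ge(1+o(1))d^2$. We show that $O(d(\log d)^3)$ variables suffice for almost every integer polynomial $P$ of degree $d$ with $P(0)=0$. The exceptional set does not depend on $a_1,\ldots,a_s$ or on the number of colours, and we bound its size with a power saving. For a fixed coefficient vector, $O(d(\log d)^2)$ variables suffice. The main idea is an entropy inequality which prevents many polynomials in a combinatorial box from having poorly distributed sums at the same time.
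\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We call an equation \emph{partition regular} if, however the positive integers are finitely coloured, it has a monochromatic solution with pairwise distinct coordinates.\footnote{In \cite{CC} the solution need only be non-constant. Theorems \ref{thm1} and \ref{thm2} hold under either convention.} A tuple $\ba=(a_1,\ldots,a_s)$ of non-zero integers is a \emph{Rado vector} if some non-empty subfamily of its entries sums to zero. This is the condition that Rado \cite{Rad} found for linear equations. For the equation
\begin{equation}\label{main}
a_1P(x_1)+\cdots+a_sP(x_s)=0,
\end{equation}
where $P$ is an integer polynomial of degree $d\ge2$, it remains necessary \cite[Proposition 2.1]{CC}. The problem is to decide how many variables make it sufficient.

For $P(x)=x^d$, Chow, Lindqvist and Prendiville \cite{CLP} needed $(1+o(1))d\log d$ variables. Chapman and Chow \cite{CC} treated every \emph{intersective} polynomial, meaning one with a root to every modulus, but needed $(1+o(1))d^2$. As they point out, the smaller bound comes from smooth Weyl sums and uses the multiplicativity of $x^d$. The recent linear bound of Chow and Dietmann \cite{CD} in Waring's problem also concerns pure powers. For a general polynomial one has only Vinogradov's mean value theorem \cite{BDG,Woo19}, which leads to order $d^2$. The classical remedy of diminishing ranges is not available, since a colouring can forbid the variables from having the required relative sizes. We know of no earlier bound of order smaller than $d^2$ for a typical polynomial.

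In this paper we obtain the bound $d^{1+o(1)}$ for almost all polynomials vanishing at the origin. Let $\cP_d$ be the set of polynomials
\[
P(x)=c_1x+\cdots+c_dx^d\in\Z[x],\qquad c_1c_d\ne0.
\]
These are intersective, and about $(2H)^d$ of them have height $\max_j|c_j|\le H$.

\begin{defn}
A set $\cE\subseteq\cP_d$ is \emph{sparse} if it has the following two properties.
\begin{enumerate}
\item[(S1)] It contains $O_d(H^{d-1/d^4})$ polynomials of height at most $H$.
\item[(S2)] If $A_1,\ldots,A_d\subset\Z$ are finite sets, each with at least two elements, and $0\notin A_1\cup A_d$, then $\cE$ contains a proportion at most $1/d$ of the polynomials with $c_j\in A_j$ for all $j$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm1}
There is an absolute constant $C$ such that, for each $d\ge2$, there is a sparse set $\cE\subseteq\cP_d$ with the following property. Let $P\in\cP_d\setminus\cE$, let
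\[
s\ge Cd(\log d)^3,
\]
and let $a_1,\ldots,a_s$ be non-zero integers. Then \eqref{main} is partition regular if and only if $\ba$ is a Rado vector.
\end{thm}

Each polynomial outside $\cE$ serves for every equation and every number of colours. By (S2), the theorem is not confined to polynomials of large height. For instance, it applies to all but at most $2^d/d$ of the polynomials $\pm x\pm x^2\pm\cdots\pm x^d$. The exponent $1$ in $d^{1+o(1)}$ should be optimal, because the usual heuristic predicts only about $X^{s-d}$ non-trivial solutions of size $X$.

\subsection{A single equation}
We save a logarithm if the exceptional set may depend on $\ba$.

\begin{thm}\label{thm2}
There is an absolute constant $C$ such that the following holds. Let $d\ge2$, and let $\ba$ be a Rado vector with $s\ge Cd(\log d)^2$ entries. Then the set of $P\in\cP_d$ for which \eqref{main} is not partition regular is sparse.
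\end{thm}

\begin{remark}
We expect these exceptional sets to be empty, but we do not prove this, and the argument does not identify which polynomials are exceptional. Nor do we obtain the density regularity statements of \cite{CC} with this number of variables. Our proof uses the fact that finitely many colourings have a common refinement, whereas finitely many dense sets may be disjoint.
\end{remark}

\subsection{Inhomogeneous equations}
Suppose that \eqref{main} is partition regular, and put $\tilde P(x)=P(x-u)+v$ with $u,v\in\Z$. Translating the colouring by $u$ shows that
\[
a_1\tilde P(x_1)+\cdots+a_s\tilde P(x_s)=(a_1+\cdots+a_s)v
\]
is partition regular too. Our theorems therefore carry over to polynomials with any prescribed integer zero. When $a_1+\cdots+a_s=0$ the constant term plays no role, and they apply to almost all integer polynomials of degree $d$.

\subsection{Methods}
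One might try to average a mean value over the coefficients of $P$. This is effective while the variables are at most a fixed power of the height of $P$. However, partition regularity requires us to fix $P$ and let the variables tend to infinity. We therefore compare only a bounded number of polynomials, and show that they cannot all behave badly.

Vary the top $n\asymp\log d$ coefficients of $P$, giving each of them two possible values. For random $x_i\le X$, the resulting $2^n$ sums $\sum_iP(x_i)$ have the shape $U_0+u_1U_1+\cdots+u_nU_n$. We use no information about $U_0$ beyond its size. On the other hand, $U_1,\ldots,U_n$ are power sums, and these are close to jointly uniform if the $x_i$ have suitable prime factors. An entropy inequality then shows that, on average, the $2^n$ sums have almost the largest entropy possible. The loss caused by $U_0$ is halved by each parameter. This step is in the spirit of the arithmetic Kakeya problem \cite{KT,GR} and of work on sets containing the vertices of many squares \cite{KNS}. The input on power sums comes from the method of Vaughan \cite{Vau89} and Wooley \cite{Woo97}.

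In the other direction, we show that if finitely many equations fail to be partition regular then they all have sums of small entropy, with the $x_i$ drawn from one of two common dense sets. As in \cite{BP,CLP,CC}, the argument uses Green's $W$-trick \cite{Gre} and a large values estimate of the kind introduced by Bourgain \cite{Bou89}. We do not have the full restriction estimate required in those papers. Instead, we discard the popular values of three blocks of variables. We also replace the arithmetic regularity lemma by a passage to a locally compact limit group, which makes it easy to treat several polynomials at once.

\subsection{Organisation}
In \S\ref{s2} we state the two results just described and deduce Theorems \ref{thm1} and \ref{thm2}. The entropy bound is proved in \S\ref{s3}. In \S\ref{s4} we estimate exponential sums, and in \S\ref{s5} we carry out the colouring argument. The appendix contains the mean value estimate for power sums.

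\subsection*{Notation}
We write $[X]=\{x\in\N:x\le X\}$, $\T=\R/\Z$ and $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. For finitely supported $f:\Z\to\R$, put $\hat f(\alpha)=\sum_yf(y)e(\alpha y)$. Implied constants may always depend on $d$. Random variables take finitely many values, and $\HH$ denotes Shannon entropy \emph{with logarithms to base $X$}, where $X$ is our main large parameter.

\section{Boxes and deficiency}\label{s2}

For $d<30$, Theorems \ref{thm1} and \ref{thm2} follow from \cite[Theorem 1.4]{CC}, with no exceptions, once $C$ is large. Necessity is \cite[Proposition 2.1]{CC}. From now on we assume that $d\ge30$, and put
\[
n=\lceil4\log_2d\rceil,\qquad m=\lceil6d\log d\rceil,\qquad T=n(d+m),\qquad T'=\lceil3T\log d\rceil.
\]
Then $n<d$, $T=O(d(\log d)^2)$ and $T'=O(d(\log d)^3)$, with absolute constants. Let
\[
k_j=d+1-j\quad(1\le j\le n),\qquad K=k_1+\cdots+k_n\le nd.
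\]

\subsection{The set of variables}
Set $\eta=(1-1/d)^m/(3mTd^4)$ and $Y_l=X^{(1-1/d)^l}$. For $0\le l<m$, let $\Pi_l$ be the set of primes in $(Y_l^{1/d},Y_l^{1/d}X^\eta]$. These sets are disjoint. Define
\[
\cS=\cS(X)=\{x\in[X]:x\text{ has a prime factor in each of }\Pi_0,\ldots,\Pi_{m-1}\}.
\]
Note that if $x\in\cS$, $t\in\N$ and $tx\le X$, then $tx\in\cS$.

\begin{lemma}\label{dense}
If $0<\tau\le1$ and $X$ is large in terms of $d$ and $\tau$, then $|\cS\cap[\tau X]|\gg\tau X$.
\end{lemma}

\begin{proof}
A product $p_0\cdots p_{m-1}$ with $p_l\in\Pi_l$ is at most $X^{1+m\eta}/Y_m\le\tau X$. By Mertens' theorem, $\sum_{p\in\Pi_l}1/p\gg1$. Hence there are $\gg\tau X$ tuples $(p_0,\ldots,p_{m-1},y)$ with $p_0\cdots p_{m-1}y\le\tau X$. Each product arises $O(1)$ times, as an element of $[X]$ has $O(1)$ prime factors exceeding $Y_m^{1/d}$.
\end{proof}

\subsection{The two main steps}
Let $B\subseteq[X]$ be non-empty, and let $\bb=(b_1,\ldots,b_L)$ be a tuple of non-zero integers. The \emph{deficiency} of a polynomial $P$ of degree $d$ is
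\[
\df(P,\bb,B)=d-\HH\big(b_1P(x_1)+\cdots+b_LP(x_L)\big),
\]
where $x_1,\ldots,x_L$ are independent and uniform on $B$.

A \emph{box} is a set of $2^n$ polynomials
\[
P_0(x)+u_1x^{k_1}+\cdots+u_nx^{k_n},
\]
in which $P_0\in\Z[x]$ is fixed and has degree at most $d-n$, each $u_j$ ranges over a set of two integers, and both values of $u_1$ are non-zero. If $\cB$ is a box and $W\in\N$, then $\{P(Wx):P\in\cB\}$ is a box.

\begin{thm}\label{box}
Let $\cB$ be a box, let $\bb\in(\Z\setminus\{0\})^T$, and let $\delta>0$. Suppose that $X$ is large in terms of $\cB,\bb,\delta$, and that $B\subseteq\cS$ has $|B|\ge\delta X$. Then the proportion of $P\in\cB$ with $\df(P,\bb,B)\ge1/(2d)$ is at most $10/d^2$.
\end{thm}

To state the second step, let $L\in\N$. For each Rado vector $\ba$ with $s\ge6L+26d+2$ entries, we make the following choices once and for all. Take a non-empty set $I$ with $\sum_{i\in I}a_i=0$. It has at least two elements, and we relabel so that $1,2\in I$. Put
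\[
I_1=I\setminus\{1,2\},\qquad I_0=[s]\setminus I.
\]
Choose $\iota\in\{0,1\}$ with $|I_\iota|\ge3L+13d$, and disjoint sets $J_1,J_2,J_3,J_4\subseteq I_\iota$ of sizes $L,L,L,13d$. We call $\iota$ the \emph{type} of $\ba$, and the three tuples $(a_i)_{i\in J_l}$ with $l\le3$ its \emph{blocks}.

\begin{thm}\label{col}
Let $L\in\N$, and let $\cF\subset\cP_d$ be finite and non-empty. For each $P\in\cF$, let $\ba^P$ be a Rado vector with at least $6L+26d+2$ entries for which \eqref{main} is not partition regular. Let $X_0:\N\to\N$ be any function. Then there exist $w\in\N$, $X\ge X_0(w)$ and sets $B_0,B_1\subseteq\cS(X)$, each of size at least $X/w$, such that the following holds with $W=(w!)^2$. For every $P\in\cF$, some block $\bb$ of $\ba^P$ satisfies
\[
\df(P(Wx),\bb,B_\iota)\ge\frac3{4d},
\]
where $\iota$ is the type of $\ba^P$.
\end{thm}

\subsection{Deducing Theorems \ref{thm1} and \ref{thm2}}
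The next lemma removes the dependence on the coefficients. Write $\mathbf 1=(1,\ldots,1)\in\Z^T$.

\begin{lemma}\label{KV}
If $\df(P,\mathbf 1,B)<1/(2d)$, then $\df(P,\bb,B)<3/(4d)$ for every $\bb\in(\Z\setminus\{0\})^{T'}$.
\end{lemma}

\begin{proof}
For independent integer-valued $Z,Y,Y'$, the Kaimanovich--Vershik inequality \cite{KV} states that
\[
\HH(Z+Y+Y')-\HH(Z+Y')\le\HH(Z+Y)-\HH(Z).
\]
Let $Z_j=\sum_{i\le j}b_iP(x_i)$ and $S=\sum_{i\le T}P(x_i')$, where all the $x_i$ and $x_i'$ are independent and uniform on $B$. Put $h=d-1/(2d)$. Applying the inequality $T$ times gives
\[
h\le\HH(S)\le\HH(Z_{j-1}+b_jS)\le\HH(Z_{j-1})+T\big(\HH(Z_j)-\HH(Z_{j-1})\big).
\]
Hence $h-\HH(Z_j)\le(1-1/T)(h-\HH(Z_{j-1}))$, and so $h-\HH(Z_{T'})\le de^{-T'/T}\le d^{-2}<1/(4d)$.
\end{proof}

\begin{lemma}\label{sparse}
Suppose that $\cE\subseteq\cP_d$ contains a proportion at most $1/d$ of every box in $\cP_d$. Then $\cE$ is sparse.
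\end{lemma}

\begin{proof}
For (S2), choose $c_j\in A_j$ uniformly for $j\le d-n$, and a two-element subset of $A_j$ uniformly for $j>d-n$. A uniform element of the resulting box has uniformly distributed coefficients, so (S2) follows by averaging.

For (S1), we use the theorem of Erd\H os \cite{Erd} that a subset of $(\Z\cap[-H,H])^n$ containing no product of $n$ two-element sets has $O_n(H^{n-2^{1-n}})$ elements. Apply this for each choice of $c_1,\ldots,c_{d-n}$, and note that $2^{n-1}\le d^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} given Theorems \ref{box} and \ref{col}]
Take $L=T'$. Let $\cE$ consist of those $P\in\cP_d$ for which \eqref{main} fails to be partition regular for some Rado vector $\ba^P$ with at least $6L+26d+2$ entries. Let $\cB\subset\cP_d$ be a box meeting $\cE$. Choose $X_0(w)$ so that, when $X\ge X_0(w)$, Theorem \ref{box} applies to the box $\{P(Wx):P\in\cB\}$ with $\bb=\mathbf 1$ and $\delta=1/w$.

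Apply Theorem \ref{col} to $\cF=\cB\cap\cE$. By Lemma \ref{KV}, each $P\in\cF$ has $\df(P(Wx),\mathbf 1,B_\iota)\ge1/(2d)$ for some $\iota\in\{0,1\}$. Theorem \ref{box} now gives $|\cF|/|\cB|\le20/d^2\le1/d$, and Lemma \ref{sparse} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} given Theorems \ref{box} and \ref{col}]
Argue in the same way, with $L=T$ and with $\ba^P=\ba$ for all $P$. The type and the three blocks are now independent of $P$, so we can apply Theorem \ref{box} to each block directly. This gives $|\cF|/|\cB|\le30/d^2\le1/d$.
\end{proof}

\section{Entropy in a box}\label{s3}

We begin with the inequality on which the paper rests. It assumes nothing about $U_0$.

\begin{lemma}\label{cube}
Let $U_0,\ldots,U_n$ be integer-valued random variables, and let $V$ be a further random variable. Let $\bu$ range over a product of $n$ two-element sets of integers, and put $\Lambda_\bu=U_0+u_1U_1+\cdots+u_nU_n$. Then
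\[
\E_\bu\HH(\Lambda_\bu\mid V)\ge\sum_{j=1}^n2^{-j}\,\HH(U_j\mid V,U_1,\ldots,U_{j-1}).
\]
\end{lemma}

\begin{proof}
Write $D_j=(V,U_1,\ldots,U_j)$ and $h_j=\E_\bu\HH(\Lambda_\bu\mid D_j)$. Suppose that $\bu$ and $\bu'$ differ in the $j$th coordinate only. Then the pairs $(\Lambda_\bu,\Lambda_{\bu'})$ and $(\Lambda_\bu,U_j)$ determine each other, so
\[
\HH(\Lambda_\bu\mid D_{j-1})+\HH(\Lambda_{\bu'}\mid D_{j-1})\ge\HH(U_j\mid D_{j-1})+\HH(\Lambda_\bu\mid D_j).
\]
Averaging over $\bu$ gives $2h_{j-1}\ge\HH(U_j\mid D_{j-1})+h_j$. Now iterate, and use $h_n\ge0$.
\end{proof}

Put $\gamma(x)=(x^{k_1},\ldots,x^{k_n})$. The following estimate is proved in the appendix.

\begin{prop}\label{mean}
We have
\[
\int_{\T^n}\Big|\sum_{x\in\cS}e(\balp\cdot\gamma(x))\Big|^{2T}\dd\balp\ll X^{2T-K+1/d^3}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{box}]
Put $\eps=d^{-3}$. Here $o(1)$ tends to zero as $X\to\infty$, uniformly in $B$. Let $x_1,\ldots,x_T$ be independent and uniform on $B$, and set
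\[
U_0=\sum_{i\le T}b_iP_0(x_i),\qquad\mathbf U=(U_1,\ldots,U_n)=\sum_{i\le T}b_i\gamma(x_i).
\]
The sums $\sum_ib_iP(x_i)$ with $P\in\cB$ are the variables $\Lambda_\bu$ of Lemma \ref{cube}.

Consider the probability that two independent copies of $\mathbf U$ agree. Enlarging $B$ to $\cS$ in the underlying count, and then using orthogonality, H\"older's inequality and Proposition \ref{mean}, we find that it is $O_\delta(X^{\eps-K})$. Shannon entropy is at least collision entropy, so
\begin{equation}\label{HU}
\HH(\mathbf U)\ge K-\eps-o(1).
\end{equation}

Let $V=(V_1,\ldots,V_n)$, where $V_j=\lfloor U_j/X^{d-n}\rfloor$. By the chain rule,
\[
\HH(\mathbf U)=\HH(V_2,\ldots,V_n)+\HH(V_1\mid V_2,\ldots,V_n)+\sum_{j=1}^n\HH(U_j\mid V,U_1,\ldots,U_{j-1}).
\]
The variable $V_j$ takes $O(X^{k_j-d+n})$ values, and given $V_j$ there are $O(X^{d-n})$ possibilities for $U_j$. Up to $o(1)$, the first term is therefore at most $\sum_{j\ge2}(k_j-d+n)$, the second is at most $n$, and each of the others is at most $d-n$. These upper bounds add up to $K$. By \eqref{HU}, each is attained to within $\eps+o(1)$. Thus
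\begin{align}
\HH(V_1\mid V_2,\ldots,V_n)&\ge n-\eps-o(1),\label{coarse}\\
\HH(U_j\mid V,U_1,\ldots,U_{j-1})&\ge d-n-\eps-o(1)\qquad(1\le j\le n).\label{fine}
\end{align}

Since $U_0=O(X^{d-n})$, we have $\Lambda_\bu=X^{d-n}(\bu\cdot V+O(1))$. So $\Lambda_\bu$ determines the integer $\bu\cdot V$ up to $O(1)$ possibilities, and
\[
\HH(\Lambda_\bu)\ge\HH(\Lambda_\bu,\bu\cdot V)-o(1)\ge\HH(\bu\cdot V)+\HH(\Lambda_\bu\mid V)-o(1).
\]
As $u_1\ne0$, we have $\HH(\bu\cdot V)\ge\HH(V_1\mid V_2,\ldots,V_n)$. Combining \eqref{coarse}, \eqref{fine} and Lemma \ref{cube} yields
\[
\E_\bu\HH(\Lambda_\bu)\ge n-\eps+(1-2^{-n})(d-n-\eps)-o(1)\ge d-4\eps,
\]
because $d2^{-n}\le\eps$.

Each $\Lambda_\bu$ takes $O(X^d)$ values. Hence $\df(P,\bb,B)+\eps$ is non-negative on $\cB$, and its mean is at most $5\eps$. By Markov's inequality, the proportion of $P$ for which it is at least $1/(2d)$ does not exceed $10d\eps=10/d^2$.
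\end{proof}

\section{The \texorpdfstring{$W$}{W}-trick and large values}\label{s4}

Fix $P\in\cP_d$. For $w\ge|c_1|$ and $W=(w!)^2$, define
\[
Q(x)=\pm\frac{P(Wx)}{c_1W}=\pm x+\kappa_2x^2+\cdots+\kappa_dx^d,\qquad N=\kappa_dX^d,
\]
with the sign chosen so that $\kappa_d>0$. Each $\kappa_j$ is an integer multiple of $w!$. Up to a constant factor, $Q$ is one of Lucier's auxiliary polynomials \cite{Luc}. In this section $X$ is large in terms of $P$ and $w$. In particular, $|\kappa_j|\le\log X$ for all $j$, and $|Q(x)|\le2N$ on $[X]$. Implied constants are independent of $w$. Put
\[
F(\alpha)=X^{-1}\sum_{x\le X}e(\alpha Q(x)).
\]

\begin{lemma}\label{weyl}
If $|F(\alpha)|>X^{-1/(5d^2)}$, then there are coprime $a\in\Z$ and $q\in\N$, with $q=1$ or $q>w$, such that
\[
F(\alpha)\ll\big(q(1+N|\alpha-a/q|)\big)^{-1/(2d)}.
\]
\end{lemma}

\begin{proof}
Choose coprime $a',q'$ with $1\le q'\le X^{d-1/4}$ and $|q'\kappa_d\alpha-a'|\le X^{1/4-d}$. The Weyl bound that follows from Vinogradov's mean value theorem \cite[Theorem 5]{Bou17} gives
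\[
F(\alpha)\ll_\eps X^\eps\big(1/q'+1/X+q'/X^d\big)^{1/(d(d-1))}
\]
for every $\eps>0$. Our hypothesis therefore forces $q'\le X^{1/4}$. Write $a/q=a'/(\kappa_dq')$ in lowest terms and $\beta=\alpha-a/q$, so that $q\le\kappa_dX^{1/4}$ and $N|\beta|\le X^{1/4}$. By \cite[Theorem 7.2]{Vau97},
\[
F(\alpha)=\frac1q\sum_{y\le q}e\Big(\frac{aQ(y)}q\Big)\int_0^1e(\beta Q(Xt))\dd t+O(X^{-1/3}).
\]
The error is at most $|F(\alpha)|/2$, so $|F(\alpha)|$ is at most twice the modulus of the main term. The coefficients of $Q$ are coprime. Hence, by \cite[Theorems 7.1 and 7.3]{Vau97}, the complete sum is $O(q^{1-1/(2d)})$ and the integral is $O((1+N|\beta|)^{-1/d})$.

If $p\le w$ is prime, then $Q(x)\equiv\pm x\pmod p$ as polynomials, so $Q$ permutes $\Z/p^j\Z$ for every $j$. By the Chinese remainder theorem, the complete sum vanishes if such a prime divides $q$. Thus $q=1$ or $q>w$.
\end{proof}

We can afford a crude large values estimate, as we have variables to spare.

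\begin{lemma}\label{large}
Let $B\subseteq[X]$, $g(\alpha)=X^{-1}\sum_{x\in B}e(\alpha Q(x))$ and $\lambda_0=X^{-1/(11d^2)}$.
\begin{enumerate}[\upshape(I)]
\item We have $\int_{\{|g|>\lambda_0\}}|g(\alpha)|^{13d}\dd\alpha\ll N^{-1}$.
\item If $a$ is a non-zero integer and $\lambda\ge2\lambda_0$, then there are $O_a(\lambda^{-12d-1})$ points of $\T$ such that every $\alpha$ with $|g(a\alpha)|\ge\lambda$ lies within $1/N$ of one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_1$ be $|F|$ multiplied by the indicator function of $\{|F|>X^{-1/(5d^2)}\}$. By Lemma \ref{weyl},
\[
\int_\T F_1(\alpha)^{6d}\dd\alpha\ll\sum_{q\ge1}q^{-2}\int_\R(1+N|\beta|)^{-3}\dd\beta\ll N^{-1}.
\]
Let $\lambda\ge\lambda_0$, let $E=\{|g|>\lambda\}$, and put $u=\bar g/|g|$ on $E$. The inequalities of Cauchy--Schwarz and H\"older give
\begin{align*}
\lambda^2|E|^2&\le\frac1X\sum_{x\le X}\Big|\int_Eu(\alpha)e(\alpha Q(x))\dd\alpha\Big|^2\le\int_E\int_E|F(\alpha-\alpha')|\dd\alpha\dd\alpha'\\
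&\le X^{-1/(5d^2)}|E|^2+O\big(|E|^{2-1/(6d)}N^{-1/(6d)}\big).
\end{align*}
As $\lambda^2\ge2X^{-1/(5d^2)}$, it follows that
\begin{equation}\label{level}
|\{|g|>\lambda\}|\ll\lambda^{-12d}N^{-1}.
\end{equation}
Summing dyadically proves (I).

For (II), take a maximal $1/N$-separated set of $\alpha$ with $|g(a\alpha)|\ge\lambda$. Since $|g'|\le4\pi N$, these points are the centres of disjoint arcs of length $\gg_a\lambda/N$ on which $|g(a\alpha)|>\lambda/2$. The map $\alpha\mapsto a\alpha$ preserves measure, so \eqref{level} bounds their number.
\end{proof}

\section{Transference to a limit group}\label{s5}

We now prove Theorem \ref{col}. For each $P\in\cF$ there is a finite colouring of $\N$ under which its equation has no monochromatic solution with distinct coordinates. Take the common refinement of these colourings, and suppose that it has $r$ colours.

We let $w\to\infty$, with an integer $X=X(w)\ge X_0(w)$ growing so quickly that \S\ref{s4} applies to every $P\in\cF$. We pass to subsequences freely. Implied constants may depend on anything that is independent of $w$. Put
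\[
C_k=\{x\in\cS:Wx\text{ has colour }k\}\qquad(k\in[r]).
\]
The objects $\ba,Q,N$ depend on $P$, as do $\theta_j,\phi,\fm,G$ below. We display this dependence only where several polynomials occur together.

\subsection{The limit group}
Fix $P\in\cF$, and let $g_k(\alpha)=X^{-1}\sum_{x\in C_k}e(\alpha Q(x))$. By concatenating the lists from Lemma \ref{large}(II), padded to lengths independent of $w$, we obtain $\theta_1,\theta_2,\ldots\in\T$ depending on $w$, and integers $M_1,M_2,\ldots$ not depending on $w$, with the following property. For each $v\in\N$ and all large $w$,
\begin{equation}\label{freq}
\max_k|g_k(a_1\alpha)|\ge1/v\quad\Longrightarrow\quad\min_{j\le M_v}\|\alpha-\theta_j\|\le1/N.
\end{equation}
Let $\G=\R\times\T^\N$, a locally compact metrisable group. Define a homomorphism $\phi=\phi_P:\Z\to\G$ and a map $\Phi:[X]\to\G^\cF$ by
\[
\phi(y)=(y/N,\theta_1y,\theta_2y,\ldots),\qquad\Phi(x)=\big(\phi_P(Q_P(x))\big)_{P\in\cF}.
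\]
The image of $\Phi$ lies in a fixed compact set. Along a subsequence, we have
\[
\frac1N\sum_{y\in\Z}\delta_{\phi(y)}\to\fm\quad(P\in\cF),\qquad\frac1X\sum_{x\in C_k}\delta_{\Phi(x)}\to\nu_k\quad(k\in[r]),
\]
when tested against continuous functions of compact support. The projection of $\fm$ to $\R$ is Lebesgue measure. Let $G$ be the closed subgroup of $\G$ consisting of the translations that preserve $\fm$. For an integer $a$, write $[a]_*$ for push-forward under multiplication by $a$.

\begin{lemma}\label{haar}
The following hold for each $P\in\cF$.
\begin{enumerate}[\upshape(I)]
\item Every limit point of a sequence $\phi(y_w)$ lies in $G$, and $\fm$ is a Haar measure on $G$.
\item If $a$ is a non-zero integer, then $[a]_*\fm\le\fm$.
\item The $P$-marginal of each $\nu_k$ is absolutely continuous with respect to $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $w$th approximation to $\fm$ is invariant under translation by $\phi(y_w)$. Test functions are uniformly continuous, so $\fm$ is invariant under each limit point. Every point in the support of $\fm$ is such a limit point. Thus $\fm$ is a non-zero invariant Radon measure on $G$, which is (I). Part (II) holds because $a\Z\subseteq\Z$ and multiplication by $a$ is a proper map on $\G$.

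For (III), let $\omega(t)=d^{-1}t^{1/d-1}1_{(0,1]}(t)$, regarded as a function of the real coordinate on $\G$. It suffices to show that any subsequential limit $\nu$ of $X^{-1}\sum_{x\le X}\delta_{\phi(Q(x))}$ equals $\omega\fm$, and we do so by comparing Fourier transforms. Let $\chi$ be a character of $\G$. Then $\chi(\phi(y))=e(\alpha y)$ for some $\alpha=\alpha(w)\in[-1/2,1/2]$, and $\int\chi\dd\nu=\lim F(\alpha)$. We may assume that $N\alpha$ tends to a limit $\xi\in[-\infty,\infty]$. For continuous $f:\R\to\R$ of compact support,
\[
\int f\chi\dd\fm=\lim\frac1N\sum_yf(y/N)e(\alpha y)=
\begin{cases}\int_\R f(t)e(\xi t)\dd t,&\text{if }\xi\in\R,\\0,&\text{otherwise.}\end{cases}
\]
By approximation in $L^1(\R)$, the two outer expressions also agree for $f=\omega$. If $\xi\in\R$, then $F(\alpha)\to\int_0^1e(\xi t^d)\dd t=\int_\R\omega(t)e(\xi t)\dd t$, because $Q(x)/N=(x/X)^d+o(1)$ on $[X]$. Otherwise $F(\alpha)\to0$ by Lemma \ref{weyl}, since $w\to\infty$. In both cases $\int\chi\dd\nu=\int\omega\chi\dd\fm$.
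\end{proof}

\subsection{Choosing the colour and the sets}

\begin{lemma}\label{zero}
For some $k\in[r]$, the support of $\nu_k$ contains $0$.
\end{lemma}

\begin{proof}
It suffices to show that $\nu_1+\cdots+\nu_r$ gives positive mass to every closed neighbourhood of $0$. Fix $\eps>0$ and $M\in\N$. We use the following standard fact (see \cite{May} for a strong form). There is $D=D(\eps,M,|\cF|,d)$ such that, given any $M|\cF|$ real polynomials of degree at most $d$ without constant term, there is $t\in[D]$ at which all of them are within $\eps$ of an integer.

For each $x\in\cS\cap[\eps X/D]$, we thus find $t\in[D]$ with $\|\theta_{P,j}Q_P(tx)\|\le\eps$ for all $j\le M$ and $P\in\cF$. Moreover $tx\in\cS$, and $|Q_P(tx)|\le2\eps N_P$ for large $w$. By Lemma \ref{dense}, we obtain $\gg\eps X/D^2$ distinct numbers $tx$. Since $\eps$ and $M$ were arbitrary, the result follows.
\end{proof}

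Fix this $k$. For $P\in\cF$, let $\nu$ be the $P$-marginal of $\nu_k$, and put $\tau=[a_1]_*\nu*[a_2]_*\nu$.

\begin{lemma}\label{pos}
For $\nu$-almost every $\xi$, there is $c>0$ such that $\tau\ge c\,\fm$ on a neighbourhood of $(a_1+a_2)\xi$.
\end{lemma}

\begin{proof}
By Lemma \ref{haar}(III), all but a $\nu$-null set is covered by countably many compact sets $E\subseteq G$, for each of which $\nu$ dominates a positive multiple of $1_E\fm$. Fix one such $E$. By Lemma \ref{haar}(II), we can write $[a_i]_*(1_E\fm)=f_i\fm$ for $i=1,2$, where $f_i:G\to[0,1]$ is Borel and has compact support. This measure gives no mass to $\{f_i=0\}$, so $f_i(a_i\zeta)>0$ for almost every $\zeta\in E$. The convolution $f_1*f_2$ is continuous on $G$, and $\tau$ dominates a positive multiple of $(f_1*f_2)\fm$. It is therefore enough to show that
\[
E'=\{\xi\in E:f_1*f_2((a_1+a_2)\xi)=0\}
\]
is null. Lemma \ref{haar}(II), with $a=a_1a_2$, gives
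\[
f_1*f_2((a_1+a_2)\xi)\ge\int_Gf_1(a_1(\xi+a_2h))\,f_2(a_2(\xi-a_1h))\dd\fm(h).
\]
Suppose that $\fm(E')>0$. By continuity of translation in $L^1(\fm)$, for every $h$ near $0$ the set of $\xi\in E'$ with $\xi+a_2h\in E$ and $\xi-a_1h\in E$ has positive measure. The integrand is positive for almost every such $\xi$. Integrating the inequality over $E'$ gives a contradiction.
\end{proof}

As $\cF$ is finite, we can choose $\boldsymbol\xi=(\xi_P)_{P\in\cF}$ in the support of $\nu_k$ such that every $\xi_P$ satisfies the conclusion of Lemma \ref{pos}. Then there are $c>0$ and a compact symmetric neighbourhood $U$ of $0$ in $\G$ such that, for every $P\in\cF$,
\begin{equation}\label{dom}
\tau\ge c\,\fm\quad\text{on }(a_1+a_2)\xi_P+U+U.
\end{equation}
Take open neighbourhoods $V_0$ of $0$ and $V_1$ of $\boldsymbol\xi$ in $\G^\cF$, and put
\[
B_0=\{x\in C_k:\Phi(x)\in V_0\},\qquad B_1=\{x\in C_k:\Phi(x)\in V_1\}.
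\]
Both neighbourhoods have positive $\nu_k$-measure, so $|B_0|,|B_1|\gg X$. Recall that $\sum_{i\in I_1}a_i=-(a_1+a_2)$. By taking $V_0$ and $V_1$ small, we ensure that for every $P\in\cF$,
\begin{equation}\label{target}
\phi\Big(-\sum_{i\ge3}a_iQ(x_i)\Big)\in(a_1+a_2)\xi_P+U
\end{equation}
whenever $x_i\in B_0$ for $i\in I_0$ and $x_i\in B_1$ for $i\in I_1$.

\subsection{Completing the proof of Theorem \ref{col}}
Fix $P\in\cF$, and let $\iota$ be the type of $\ba=\ba^P$. Define measures on $\Z$ as follows. For $i=1,2$, let $\mu_i=X^{-1}\sum_{x\in C_k}\delta_{a_iQ(x)}$. For $i\ge3$, let $\mu_i$ be the law of $a_iQ(x_i)$, where $x_i$ is uniform on $B_0$ or $B_1$ according as $i\in I_0$ or $i\in I_1$. For $l=1,2,3$, let $\pi_l$ be the convolution of the $\mu_i$ with $i\in J_l$. Discard its popular values by putting
\[
\sigma_l=\pi_l\cdot1_{\{\pi_l\le X^{1/d-d}\}}.
\]

\begin{lemma}\label{light}
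We have $\min_{l\le3}\|\sigma_l\|_1\to0$ as $w\to\infty$.
\end{lemma}

\begin{proof}
Suppose not. Let $\rho$ be the convolution of $\sigma_1,\sigma_2,\sigma_3$ and all the $\mu_i$ with $i\ge3$ and $i\notin J_1\cup J_2\cup J_3$. Along a subsequence, $\|\rho\|_1\ge c'$ for some constant $c'>0$. We will find a monochromatic solution with distinct coordinates by estimating
\[
R=N\,(\mu_1*\mu_2*\rho)(0).
\]

\emph{Step 1: an $L^1$ bound.} Let $g$ and $\lambda_0$ be as in Lemma \ref{large}, with $B=B_\iota$. Then
\[
|\hat\rho(\alpha)|\ll|\hat\sigma_1(\alpha)\hat\sigma_2(\alpha)|\sum_{i\in J_4}|g(a_i\alpha)|^{13d}.
\]
Where $|g(a_i\alpha)|>\lambda_0$, we use $|\hat\sigma_l|\le1$ and Lemma \ref{large}(I). Elsewhere we use Parseval's identity and $\|\sigma_l\|_2^2\le X^{1/d-d}$. This gives
\begin{equation}\label{L1}
\int_\T|\hat\rho(\alpha)|\dd\alpha\ll N^{-1}+X^{-13/(11d)}X^{1/d-d}\ll N^{-1}.
\end{equation}

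\emph{Step 2: smoothing.} Let $v\in\N$. Choose a continuous function $\psi:\G\to[0,1]$ with $\psi(0)=1$, supported on those $(t,t_1,t_2,\ldots)\in U$ with $|t|\le1/v$ and $\|t_j\|\le1/v$ for $j\le M_v$. Put
\[
\beta(y)=\frac{\psi(\phi(y))}{\sum_{y'\in\Z}\psi(\phi(y'))},\qquad R_v=N\,(\mu_1*\mu_2*\rho*\beta)(0).
\]
Let $w$ be large. If $|\hat\mu_1(\alpha)|\ge1/v$, then \eqref{freq} shows that $\|\alpha y\|\le2/v$ on the support of $\beta$. Hence $|\hat\mu_1(1-\hat\beta)|\le4\pi/v$ on all of $\T$. By \eqref{L1},
\begin{equation}\label{smooth}
\limsup_{w\to\infty}|R-R_v|\ll1/v,
\end{equation}
where the implied constant does not depend on $v$.

\emph{Step 3: the smoothed count.} Let $y_w$ minimise $(\mu_1*\mu_2*\beta)(-y)$ over the support of $\rho$. By \eqref{target} and Lemma \ref{haar}(I), every subsequence has a further subsequence along which $\phi(-y_w)$ tends to some $z\in G\cap((a_1+a_2)\xi_P+U)$. The push-forward of $\mu_1*\mu_2$ under $\phi$ tends to $\tau$. Along this further subsequence, we therefore have
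\[
N\,(\mu_1*\mu_2*\beta)(-y_w)\to\frac{\int\psi(z-u)\dd\tau(u)}{\int\psi\dd\fm}\ge c,
\]
by \eqref{dom} and the invariance of $\fm$. Thus $\liminf R_v\ge cc'$ for every $v$. Letting $v\to\infty$ in \eqref{smooth}, we conclude that $\liminf R\ge cc'$.

\emph{Step 4: distinct coordinates.} The quantity $R$ is a weighted count of solutions to $\sum_ia_iQ(x_i)=0$ with every $x_i\in C_k$. Given $i\ne j$, some $J_l$ with $l\le3$ contains neither index. The choices of the variables outside $J_l$ with $x_i=x_j$ have total weight $O(1/X)$, and they determine the point at which $\sigma_l$ is evaluated. Their contribution to $R$ is thus
\[
\ll NX^{-1}X^{1/d-d}=\kappa_dX^{1/d-1}=o(1).
\]
So for large $w$ there is a solution with distinct coordinates. Then $(Wx_1,\ldots,Wx_s)$ is a monochromatic solution of \eqref{main} with distinct coordinates, contrary to our choice of colouring.
\end{proof}

Let $l$ attain the minimum in Lemma \ref{light}, and let $Z$ have law $\pi_l$. It takes $O(N)=X^{d+o(1)}$ values. With probability $1-o(1)$ it lies in $\{\pi_l>X^{1/d-d}\}$, a set with at most $X^{d-1/d}$ elements. Hence
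\[
\HH(Z)\le d-1/d+o(1).
\]
Since $Q(x)$ is a non-zero multiple of $P(Wx)$, the block $\bb=(a_i)_{i\in J_l}$ satisfies $\df(P(Wx),\bb,B_\iota)\ge1/d-o(1)$. For a large enough $w$ in our sequence, this is at least $3/(4d)$ for all $P\in\cF$ at once, and $|B_0|,|B_1|\ge X/w$. This proves Theorem \ref{col}.\qed

\appendix

\section{A mean value estimate for power sums}

Estimates of the strength of Proposition \ref{mean} for smooth numbers are due to Wooley \cite{Woo97}; see also Ford \cite{For}. We give a proof for the set $\cS$, following the same method.

\begin{proof}[Proof of Proposition \ref{mean}]
For $0\le l\le m$, let $\cS_l$ be the set of $x\in[Y_l]$ having a prime factor in each of $\Pi_l,\ldots,\Pi_{m-1}$. Thus $\cS_0=\cS$ and $\cS_m=[Y_m]$. For $l<m$, every element of $\cS_l$ can be written as $py$ with $p\in\Pi_l$ and $y\in\cS_{l+1}$. Put $t_l=nd+(m-l)n$ and
\[
\cJ_l=\int_{\T^n}\Big|\sum_{x\in\cS_l}e(\balp\cdot\gamma(x))\Big|^{2t_l}\dd\balp.
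\]
We show by downward induction that
\begin{equation}\label{ind}
\cJ_l\ll Y_l^{2t_l-K}Y_m^KX^{3(m-l)T\eta}.
\end{equation}
The case $l=m$ is trivial. The case $l=0$ gives the proposition, since $t_0=T$, and both $K(1-1/d)^m$ and $3mT\eta$ are at most $d^{-4}$.

Let $l<m$, and abbreviate $Y=Y_l$, $t=t_{l+1}$, $\cJ=\cJ_l$ and $\cJ'=\cJ_{l+1}$. We may assume that $\cJ>0$ and that all primes in $\Pi_l$ exceed $d$. For $\bz\in\cS_l^n$, put $\Delta(\bz)=\prod_iz_i\prod_{i<j}(z_i-z_j)$. For $p\in\Pi_l$, define
\begin{gather*}
f(\balp)=\sum_{x\in\cS_l}e(\balp\cdot\gamma(x)),\qquad f_p(\balp)=\sum_{y\in\cS_{l+1}}e(\balp\cdot\gamma(py)),\\
G_p(\balp)=\sum_{\bz\in\cS_l^n,\ p\nmid\Delta(\bz)}e\big(\balp\cdot(\gamma(z_1)+\cdots+\gamma(z_n))\big).
\end{gather*}
Now $\cJ^{1/2}$ is the $\ell^2$ norm of the function that counts representations of a vector as
\[
\gamma(z_1)+\cdots+\gamma(z_n)+\gamma(x_1)+\cdots+\gamma(x_t)\qquad(z_i,x_i\in\cS_l).
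\]
Write $x_i=p_iy_i$ as above. We split the representations into three classes, and bound the $\ell^2$ norm of each using H\"older's inequality.

If $\Delta(\bz)=0$, then two of the $z_i$ agree. This class contributes
\[
\ll\Big(\int_{\T^n}|f(2\balp)|^2|f(\balp)|^{2t_l-4}\dd\balp\Big)^{1/2}\le\cJ^{1/2-1/(2t_l)}.
\]
Next suppose that $\Delta(\bz)\ne0$ and that every $p_i$ divides $\Delta(\bz)$. Since $|\Delta(\bz)|\le Y^{n^2}$, each $\bz$ allows $O(1)$ choices of $p_1,\ldots,p_t$. Also $\|f_{p_1}\cdots f_{p_t}\|_2^2\le\cJ'$. This class therefore contributes $O(Y^n(\cJ')^{1/2})$.

In the remaining class, some $p_i$ does not divide $\Delta(\bz)$. Put $M=\max_{p\in\Pi_l}\int|G_p|^2|f_p|^{2t}$. Comparing the underlying counts shows that $\int|G_p|^2|f|^{2t}\le\cJ$. The contribution is thus
\[
\ll\sum_{p\in\Pi_l}\Big(\int_{\T^n}|G_p|^2|f_p|^2|f|^{2t-2}\dd\balp\Big)^{1/2}\le|\Pi_l|M^{1/(2t)}\cJ^{1/2-1/(2t)}.
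\]
Whichever of the three classes contributes most, we obtain
\begin{equation}\label{rec}
\cJ\ll1+Y^{2n}\cJ'+|\Pi_l|^{2t}M.
\end{equation}

The integral defining $M$ counts solutions of
\[
\sum_{i\le n}\big(z_i^{k_j}-(z_i')^{k_j}\big)=p^{k_j}\sum_{i\le t}\big(y_i^{k_j}-(y_i')^{k_j}\big)\qquad(1\le j\le n)
\]
with $p\nmid\Delta(\bz)\Delta(\bz')$. There are at most $Y^n$ choices of $\bz$. Each leaves $p^{nd-K}$ possibilities for $\sum_i\gamma(z_i')$ modulo $p^d$. The Jacobian determinant of this sum is
\[
\pm k_1\cdots k_n\prod_i(z_i')^{d-n}\prod_{i<j}(z_i'-z_j'),
\]
which is coprime to $p$. By B\'ezout's theorem and Hensel's lemma, each possibility arises from at most $k_1\cdots k_n$ classes $\bz'$ modulo $p^d$. The class determines $\bz'$, because $p^d>Y$. Given $\bz$ and $\bz'$, there are at most $\cJ'$ choices for the other variables. Hence $M\ll Y^n(Y^{1/d}X^\eta)^{nd-K}\cJ'$.

Substituting this into \eqref{rec}, and using $K\le2t$ and $2t+nd\le3T$, we find that
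\[
\cJ\ll1+X^{3T\eta}Y^{2n+(2t-K)/d}\cJ'.
\]
As $Y^{1/d}Y_{l+1}=Y$ and $t_l=t+n$, the bound \eqref{ind} for $l$ follows from the bound for $l+1$.
\end{proof}

\end{document}
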